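# Classification of invariant polynomials and Chern–Weil classes for pseudodifferential operators of order zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the group of invertible classical pseudodifferential operators of order zero in a vector bundle over a closed connected manifold of dimension $>1$. We determine all continuous invariant polynomials on its Lie algebra, answering a question of Maeda, Rosenberg and Torres-Ardila. We also prove the conjecture of Larraín-Hubach, Rosenberg, Scott and Torres-Ardila that the Wodzicki–Chern classes of every $G$-bundle vanish. Together these results identify all Chern–Weil classes of $G$-bundles. The classification rests on the method of homogeneous differential forms, which Lesch and Neira Jiménez used to classify traces.

## 1. Introduction and formulation of the results

Let $E$ be a complex vector bundle of rank $N$ over a closed connected manifold $M$ of dimension $n>1$. We write $\mathcal A=\mathrm{CL}^0(M,E)$ for the Fréchet algebra of classical pseudodifferential operators of order zero, and $G$ for its group of units. The leading symbol $\sigma(A)$ is a section of $\operatorname{End}E$ over the cosphere bundle $Z=S^*M$. The residue trace is denoted by $\operatorname{Res}$.

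Bundles with structure group $G$ occur in the geometry of loop spaces, and their Chern–Weil theory was initiated by Paycha and Rosenberg [PaRo03]. A continuous conjugation invariant polynomial $P$ on $\mathcal A$, applied to the curvature $\Omega$ of a connection, gives a closed form whose class is independent of the connection. The polynomials
$$r_k(A)=\operatorname{Res}(A^k),\qquad k\ge1,$$
give the *Wodzicki–Chern classes* $[\operatorname{Res}(\Omega^k)]$. The following problems have been posed.

(a) Maeda, Rosenberg and Torres-Ardila [MRT16] asked for all invariant polynomials on $\mathcal A$. Those of degree one are the traces. They are known by work of Wodzicki, Lescure and Paycha [LePa07], Ponge [Pon10], and Lesch and Neira Jiménez [LeNJ13].

(b) Larraín-Hubach, Rosenberg, Scott and Torres-Ardila [LRST10, Conj. 2.4] conjectured that the Wodzicki–Chern classes always vanish. They proved this when the structure group reduces to a gauge group or to the operators with leading symbol $1$. It is also known for bundles with a fibrewise Fredholm pseudodifferential map to a trivial bundle, see [Ros13, Sec. 4].

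(c) Rosenberg [Ros13, Sec. 4] asked whether the forms $\operatorname{Res}(\Omega^k)$ always vanish pointwise.

Let $\mathcal I$ be the algebra of continuous invariant polynomials on $\mathcal A$, and let $\mathcal I_0$ be the subalgebra of those which depend only on $\sigma(A)$.

**Theorem 1.1.**

1. *The $r_k$ are algebraically independent over $\mathcal I_0$, and $\mathcal I=\mathcal I_0[r_1,r_2,\dots]$.*
2. *$\mathcal I_0$ is spanned by the constants and the polynomials*
$$A\longmapsto\big\langle u,\ \operatorname{tr}\sigma(A)^{\mu_1}\boxtimes\dots\boxtimes\operatorname{tr}\sigma(A)^{\mu_l}\big\rangle,\qquad u\in\mathcal D'(Z^l),\quad 1\le\mu_i\le N. \tag{1.1}$$

Evaluation of the leading symbol at $z\in Z$ is an $N$-dimensional representation of $G$. It associates to a principal $G$-bundle $\mathcal E$ a vector bundle $\mathcal E_z$ of rank $N$.

**Theorem 1.2.** *Let $\mathcal E$ be a principal $G$-bundle over a paracompact Fréchet manifold $\mathcal B$ with smooth partitions of unity.*

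1. *All Wodzicki–Chern classes of $\mathcal E$ vanish.*
2. *The image of the Chern–Weil homomorphism $\mathcal I\to H^{\rm ev}(\mathcal B;\mathbb C)$ is the algebra generated by the Chern classes of $\mathcal E_z$.*
3. *If $\mathcal B$ is a closed manifold, then for any exact forms $\omega_k\in\Omega^{2k}(\mathcal B)$, $k\ge1$, there is a connection with $\operatorname{Res}(\Omega^k)=\omega_k$ for all $k$.*

Thus the answer to (c) is negative. Over a closed base, however, some connection makes all these forms vanish.

We outline the proofs. In [LeNJ13], which builds on Guillemin [Gui85] and Wodzicki [Wod87], sums of Poisson brackets of homogeneous functions are identified with exact homogeneous forms of top degree. Euler's identity then leaves the residue as the only obstruction, and traces are determined one order at a time.

We apply this idea to the differential of an invariant polynomial. The difficulty is that $dP_A$ is only known to annihilate commutators with the single operator $A$. At the level of symbols, polynomial dependence on $a=\sigma(A)$ forces it to annihilate also the brackets with degree one functions which locally commute with $a$. The argument of [LeNJ13] can then be run along the level sets of $a$. Identities of this kind are studied in ring theory under the name of commuting maps [BCM07], but we use no results from that theory.

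Theorem 1.2 (1.) is deduced from Wodzicki's theorem on the residue of a projection. The use of the Künneth formula there is modelled on the known treatment of traces on $C^*$-algebras, cf. Schick [Sch05]. A closely related result is due to Perrot [Per13], who showed that the residue is trivial in the periodic cyclic cohomology of symbols of order zero.

Section 2 treats the problem for symbols, and Section 3 passes to operators. The two theorems are proved in Sections 4 and 5.

## 2. Polynomial families of functionals on a symplectic cone

### 2.1. Polynomial maps

A *polynomial map* between complex vector spaces is a finite sum of maps $v\mapsto T(v,\dots,v)$ with $T$ multilinear. Continuity is assumed only when stated, and $V^*$ denotes the algebraic dual. We use two elementary facts.

**(P1)** If $\deg p\le k$ and $p(v+\sum_{i\in S}w_i)=0$ for all non-empty $S\subset\{0,\dots,k\}$, then $p(v)=0$. Indeed, the differences of order $k+1$ of $p$ vanish.

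**(P2)** A polynomial on a topological vector space which vanishes on a non-empty open set vanishes everywhere. The same holds with "is continuous" in place of "vanishes". Both statements follow by interpolation along lines.

### 2.2. Homogeneous forms

Let $Y=T^*M\setminus0$, with symplectic form $\omega$, Liouville field $\mathcal X$ and $\alpha=\iota_{\mathcal X}\omega$. Let $\mathcal P^m$ be the space of smooth complex functions on $Y$ which are homogeneous of degree $m$. For open $U\subset Z$, let $\mathcal P^m_c(U)$ consist of those supported over a compact subset of $U$. From [LeNJ13, Sec. 2] we recall
$$\{f,g\}\,\omega^n=d(g\,\iota_{X_f}\omega^n), \tag{2.1}$$
$$d(f\,\iota_{\mathcal X}\omega^n)=(m+n)f\,\omega^n,\qquad f\in\mathcal P^m. \tag{2.2}$$

Fix a positive $r\in\mathcal P^1$. For $f\in\mathcal P^{-n}$ we have $f\omega^n=r^{-1}dr\wedge\nu$ with a unique top degree form $\nu$ on $Z$, and we put $\operatorname{res}f=\int_Z\nu$.

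### 2.3. Functionals which annihilate Poisson brackets

**Theorem 2.1.** *Let $U\subset Z$ be open and connected, and let $j\in\mathbb Z$. Let $a\mapsto\psi_a$ be a polynomial map $\mathcal P^0\to\mathcal P_c^{-j}(U)^*$ of degree $\le k$ such that*
$$\psi_a(\{a,g\})=0\qquad\text{for all }a\in\mathcal P^0,\ g\in\mathcal P_c^{1-j}(U). \tag{2.3}$$

1. *If $j\ne n$, then $\psi=0$.*
2. *If $j=n$, then for each $a$ there is $q\in\mathbb C[t]$ of degree $\le k$ with $\psi_a(f)=\operatorname{res}(q(a)f)$.*

Each homogeneous component of $\psi$ satisfies (2.3). We may therefore assume that $\psi$ is homogeneous of degree $k$.

**Lemma 2.2.** *Let $a\in\mathcal P^0$ be real. Let $\eta$ be a $(2n-1)$-form of homogeneity $n-j$, supported over a compact subset of $U$ on which $da\wedge\alpha$ has no zero. If $da\wedge\eta=0$, then $\psi_a(d\eta/\omega^n)=0$.*

*Proof.* By the homogeneous Darboux theorem [Hör85, Thm. 21.1.9], near each ray of the support there are homogeneous symplectic coordinates $(x,\xi)$ with $x_1=a$ and $\xi_n>0$. The functions $x_1,\dots,x_n$ and $p_i=\xi_i/\xi_n$, $i<n$, are then coordinates on $Z$. By a partition of unity we may assume that $\eta$ is supported over the interior of a closed coordinate box $K\subset U$.

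Put $V=C^\infty(K)$ and $\mathcal F^m=\mathcal P_c^m(\operatorname{int}K)$, and define
$$\mathcal R=\operatorname{span}\big\{b^k\otimes\{b,g\}:b\in V,\ g\in\mathcal F^{1-j}\big\}\subset \operatorname{Sym}^kV\otimes\mathcal F^{-j},$$
$$W=\{f\in\mathcal F^{-j}:a^k\otimes f\in\mathcal R\}.$$
Here $b^k$ is the power in the symmetric algebra. Choose a linear extension map $s:V\to\mathcal P^0$ with $s(a|_K)=a$. The linear functional $b^k\otimes f\mapsto\psi_{s(b)}(f)$ annihilates $\mathcal R$. Hence $\psi_a$ annihilates $W$.

*Step 1. We have $\partial_{x_n}^{2k+1}\mathcal F^{-j}\subset W$.*

On $\bigoplus_{m\in\mathbb Z}\mathcal F^m$ consider the operators
$$S=\{x_1,\cdot\},\qquad T=\{p_1,\cdot\},\qquad C=[S,T].$$
Since $\{x_1,p_1\}=\pm\xi_n^{-1}$, we have $C=\pm\xi_n^{-2}\partial_{x_n}$. As $n>1$, this operator commutes with $S$ and $T$.

Let $\Lambda$ be any linear functional annihilating $\mathcal R$, and write
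$$\Lambda\big((x_1+tp_1)^k\otimes f\big)=\sum_{i=0}^kt^i\Lambda_i(f).$$
Extend the $\Lambda_i$ by zero to the summands $\mathcal F^m$ with $m\ne-j$. The definition of $\mathcal R$ gives
$$\Lambda_0S=0,\qquad \Lambda_iS+\Lambda_{i-1}T=0\quad(1\le i\le k),\qquad \Lambda_kT=0 .$$
By induction on $i$ we get $\Lambda_{k-i}T^{2i+1}=0$, because
$$\Lambda_{k-i}T^{2i+1}=-\Lambda_{k-i+1}ST^{2i}=-\Lambda_{k-i+1}\big(T^{2i}S+2i\,T^{2i-1}C\big).$$
Moreover, $\Lambda_0T^iS=-i\,\Lambda_0T^{i-1}C$. With $l=2k+1$ it follows that
$$0=\Lambda_0T^lS^l=(-1)^l\,l!\,\Lambda_0C^l .$$
Evaluating on $\xi_n^{2l}f$ yields $\Lambda(a^k\otimes\partial_{x_n}^lf)=0$. Since $\Lambda$ was arbitrary, the claim follows.

*Step 2. Let $\mathfrak z$ be the Lie algebra of degree one functions over $K$ which Poisson commute with $a$. Then $\{\mathfrak z,\mathcal F^{-j}\}\subset W$.*

Explicitly, $\mathfrak z=\{\xi_nh:h\in V,\ \partial_{p_1}h=0\}$. It acts on $\operatorname{Sym}^kV\otimes\mathcal F^{-j}$ by Poisson brackets. An element $c\in\mathfrak z$ maps $b^k\otimes\{b,g\}$ to
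$$\frac{d}{dt}\Big|_{t=0}\big(b_t^k\otimes\{b_t,g\}\big)+b^k\otimes\{b,\{c,g\}\},\qquad b_t=b+t\{c,b\}.$$
So $\mathcal R$ is $\mathfrak z$-stable. Since $\{c,a\}=0$, the space $W$ is stable as well, and we obtain a representation $\varrho$ of $\mathfrak z$ on $\mathcal F^{-j}/W$.

By Step 1, $\varrho(\xi_n)^l=0$, and therefore $(\operatorname{ad}\varrho(\xi_n))^{2l-1}=0$. On the other hand, $\operatorname{ad}\xi_n=\pm\partial_{x_n}$ maps $\mathfrak z$ onto itself, because $K$ is a box. Hence $\varrho=0$.

*Step 3.* The $2n-1$ functions $\xi_2,\dots,\xi_n,\ x_1\xi_n,\dots,x_n\xi_n$ lie in $\mathfrak z$ and have independent differentials. Call them $c_i$. Their Hamiltonian fields form a frame of $\ker da$.

Since $da\wedge\iota_v\omega^n=v(a)\,\omega^n$ for every vector $v$, we can write $\eta=\sum h_i\,\iota_{X_{c_i}}\omega^n$. Comparing homogeneities shows that $h_i\in\mathcal F^{-j}$. By (2.1) and Step 2,
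$$d\eta/\omega^n=\sum_i\{c_i,h_i\}\in W.\qquad\square$$

*Proof of Theorem 2.1.* Every point of $U$ has a compact neighbourhood on which $da\wedge\alpha$ has no zero, for all $a$ in some non-empty open set of real functions. A polynomial identity in $a$ which holds on such a set holds on all of $\mathcal P^0$. Together with a partition of unity, this lets us disregard the conditions on $a$ in the two applications of Lemma 2.2 below.

1\. Put $\eta=(n-j)^{-1}f\,\iota_{\mathcal X}\omega^n$. Then $da\wedge\eta=0$ because $\mathcal Xa=0$, and $d\eta=f\omega^n$ by (2.2). Hence $\psi_a(f)=0$.

2\. Regard $\psi_a$ as a functional on $\Omega_c^{2n-1}(U)$, that is, as a generalized function with no continuity requirement. Apply the lemma to $\eta=r^{-1}dr\wedge da\wedge\beta$ with $\beta\in\Omega^{2n-3}_c(U)$. This gives
$$da\wedge d\psi_a=0\quad\text{on }U. \tag{2.4}$$

Restrict $a$ to a finite dimensional space $V\subset\mathcal P^0$ whose differentials span every cotangent space of $Z$. We show by induction on $k$ that (2.4) implies
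$$\psi_a=\sum_{i=0}^kc_i(a)\,a^i,\qquad c_i\in\operatorname{Sym}^{k-i}V^*.$$
At each point, the components of $da$ are $2n-1\ge2$ independent linear forms in $a\in V$. By unique factorization, the sequence of vector bundles
$$\operatorname{Sym}^{k-1}V^*\xrightarrow{\,da\,}\operatorname{Sym}^{k}V^*\otimes T^*Z\xrightarrow{\,da\wedge\,}\operatorname{Sym}^{k+1}V^*\otimes\Lambda^2T^*Z$$
is exact. Its maps have constant rank, so it splits and remains exact for generalized sections.

Thus $d\psi_a=\psi'_a\,da$, where $\psi'$ has degree $k-1$ and is zero if $k=0$. Applying $d$ shows that $\psi'$ satisfies (2.4). By induction, $\psi'_a=\sum c_i'(a)a^i$. Then
$$\psi_a-\sum_i c_i'(a)\,\frac{a^{i+1}}{i+1}$$
annihilates $d\Omega_c^{2n-2}(U)$. Since $H_c^{2n-1}(U)=\mathbb C$, it is constant on $U$. This completes the induction. $\square$

## 3. Pseudodifferential operators and commuting maps

**Standing assumptions.** We fix metrics on $M$ and $E$ and put $\mathcal A_j=\mathrm{CL}^{-j}(M,E)$. There is a constant $\kappa\ne0$ such that
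$$\operatorname{Res}F=\kappa\operatorname{res}\operatorname{tr}\sigma_{-n}(F)\qquad\text{for }F\in\mathcal A_n.$$
We choose linear maps $\operatorname{Op}:\mathcal P^m\to\mathrm{CL}^m(M,E)$ such that $\operatorname{Op}(f)$ has leading symbol $f\cdot\mathrm{Id}$ and microsupport in $\operatorname{supp}f$.

**Definition 3.1.** A *commuting map* of degree $k$ is a homogeneous polynomial map $\Phi:\mathcal A\to\mathcal A^*$ of degree $k$ with $\Phi_A([A,C])=0$ for all $A,C\in\mathcal A$. It is *continuous* if $(A,F)\mapsto\Phi_A(F)$ is continuous.

Differentiating the defining identity in the direction $B$ gives
$$\Phi_A([B,C])=0\qquad\text{whenever }[A,C]=0. \tag{3.1}$$

### 3.1. Smoothing operators

**Lemma 3.2.** *Let $\Phi$ be a continuous commuting map of degree $k$. Then there is $j$ such that every $\Phi_A$ vanishes on $\mathcal A_j$.*

*Proof.* For smooth sections $u,\varphi$ we write $u\otimes\varphi$ for the operator $v\mapsto\langle v,\varphi\rangle u$.

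*Step 1.* Let $p=u\otimes\varphi$, with $\langle u,\varphi\rangle=1$, satisfy $Ap=pA=\lambda p$. Assume in addition that there is a non-empty open set $O\subset M$ with
$$\theta(A-\lambda)=(A-\lambda)\theta=0\qquad\text{for all }\theta\in C_c^\infty(O).$$
We claim that $\Phi_A(p)=0$.

We may take $O$ to be a chart. Let $v$ be a section of norm one supported in $O$, and put $q=v\otimes v$. Then $p-q=[u\otimes v,\,v\otimes\varphi]$, and $u\otimes v$ commutes with $A$. So $\Phi_A(p)=\Phi_A(q)$ by (3.1).

The kernels $(x_i-y_i)|x-y|^{-2}q(x,y)$ define operators $B_i\in\mathcal A_{n-1}$, see [Pon10] and [LeNJ13, Sec. 4.1]. If $\theta\in C_c^\infty(O)$ equals $1$ on $\operatorname{supp}v$, then $q=\sum_i[\theta x_i,B_i]$. Each $\theta x_i$ commutes with $A$, so $\Phi_A(q)=0$.

*Step 2.* We remove the additional assumption. Choose smooth sections $w,w'$ with $\langle u,w\rangle=\langle w',\varphi\rangle=1$ which vanish on a non-empty open set $O'$. For $\chi\in C_c^\infty(O')$ put
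$$R_\chi=1-\chi+(\chi u)\otimes w,\qquad L_\chi=1-\chi+w'\otimes(\bar\chi\varphi),$$
$$A_\chi=\lambda+L_\chi(A-\lambda)R_\chi .$$
Since $R_\chi p=p=pL_\chi$, we have $A_\chi p=pA_\chi=\lambda p$.

If $\chi=1$ on a non-empty open set $O$, then $R_\chi\theta=\theta L_\chi=0$ for $\theta\in C_c^\infty(O)$. In that case Step 1 gives $\Phi_{A_\chi}(p)=0$. The function $\chi\mapsto\Phi_{A_\chi}(p)$ is a polynomial of degree $\le2k$, and $A_0=A$. Applying (P1) to $2k+1$ such cut-off functions with disjoint supports, we obtain $\Phi_A(p)=0$.

*Step 3.* Suppose that $A$ commutes with a smoothing orthogonal projection $e$. We show that $\Phi_A$ vanishes on the matrix algebra $e\mathcal Ae$.

Keeping $A-eAe$ fixed, the assertion is polynomial in $eAe$. We may thus assume that this matrix has simple spectrum. Then $e\mathcal Ae$ is spanned by $[A,e\mathcal Ae]$ and the spectral idempotents of $eAe$. Step 2 applies to the latter.

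*Step 4.* Let $A$ be arbitrary, and let $F$ be smoothing of finite rank. Put
$$W_0=\operatorname{ran}F+\operatorname{ran}F^*,\qquad W_{i+1}=W_i+AW_i+A^*W_i.$$
Let $e_i$ be the orthogonal projection onto $W_i$, and let
$$B_i=-e_iA(1-e_i)-(1-e_i)Ae_i.$$
Then $A+B_i$ commutes with $e_i$, and $B_le_i=e_iB_l=0$ for $l>i$. Hence $A+\sum_{i\in S}B_i$ commutes with $e_{\min S}$. Step 3 and (P1) give $\Phi_A(F)=0$.

Finally, continuity gives $|\Phi_A(F)|\le\|A\|^k\|F\|$ for some continuous seminorm on $\mathcal A$. For large $J$, its restriction to $\mathcal A_{J+1}$ is continuous in the topology of the Hörmander class $L^{-J}_{1,0}$. In that topology every element of $\mathcal A_{J+1}$ is a limit of finite rank smoothing operators. So $j=J+1$ has the required property. $\square$

### 3.2. General classical pseudodifferential operators

**Lemma 3.3.** *Let $\Phi$ be a commuting map of degree $k$ which vanishes on $\mathcal A_{j+1}$, where $j\ge1$.*

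1. *If $j\ne n$, then $\Phi$ vanishes on $\mathcal A_j$.*
2. *If $j=n$, then there are homogeneous polynomials $c_i$ of degree $k-i$ such that*
$$\Phi_A(F)=\sum_{i=0}^kc_i(A)\operatorname{Res}(A^iF),\qquad F\in\mathcal A_n.$$
*They are continuous if $\Phi$ is.*

*Proof.* On $\mathcal A_j$ we have $\Phi_A=\phi_A\circ\sigma_{-j}$ for a functional $\phi_A$. With $a=\sigma(A)$, it satisfies $\phi_A([a,s])=0$ for every symbol $s$ of degree $-j$.

*Reduction to scalar symbols.* Suppose that $a$ has simple spectrum at a point of $Z$. On a small connected neighbourhood $U$, let $\lambda$ be an eigenvalue and $\pi$ its eigenprojection. We extend $\lambda$ to an element of $\mathcal P^0$.

Integrate the microlocal parametrix of $\mu-A$ over a small circle around the eigenvalue. This gives $\Pi\in\mathcal A$ such that, microlocally over $U$,
$$\Pi^2=\Pi,\qquad[A,\Pi]=0,\qquad\sigma(\Pi)=\pi .$$
For $b\in\mathcal P^0$ and $g\in\mathcal P_c^{1-j}(U)$ put
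$$A(b)=A+\Pi\operatorname{Op}(b-\lambda)\Pi,\qquad S=\operatorname{Op}(b),\qquad T=\operatorname{Op}(g).$$

We compute microlocally over $U$. The operator $A(b)$ commutes with $\Pi$, and $\Pi A(b)\Pi=\Pi S\Pi+\Pi R\Pi$ with $R\in\mathcal A_1$. Since $\pi$ has rank one, $[\Pi R\Pi,\Pi T\Pi]$ has order $-j-1$. Since $S$ and $T$ have scalar leading symbols, $\Pi S(1-\Pi)T\Pi$ and $\Pi T(1-\Pi)S\Pi$ also have order $-j-1$. Therefore
$$[A(b),\Pi T\Pi]\equiv\Pi[S,T]\Pi\mod\mathcal A_{j+1}.$$
The right hand side has leading symbol $\frac1i\{b,g\}\pi$.

It follows that $\psi_b(f)=\phi_{A(b)}(f\pi)$ satisfies (2.3). We apply Theorem 2.1 at $b=\lambda$. For $f\in\mathcal P_c^{-j}(U)$ it gives
$$\phi_A(f\pi)=\begin{cases}0,&j\ne n,\\ \operatorname{res}(q(\lambda)f),&j=n,\end{cases}\tag{3.2}$$
where $\deg q\le k$. Every symbol supported in $U$ is a commutator with $a$ plus multiples of the eigenprojections. So (3.2) determines $\phi_A$ over $U$.

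*A choice of symbols.* Every point of $Z$ lies in an open solid torus $U\cong S^1\times D^{2n-2}$ whose closure is contained in a ball. Trivialize $E$ over that ball, and let $\vartheta$ be the angle on $S^1$. Choose $A_0$ whose symbol near $\overline U$ is the companion matrix of $\lambda^N-e^{i\vartheta}$.

For $A$ in a neighbourhood $\mathcal O$ of $A_0$, the eigenvalues of $a$ over $U$ are simple. They form a connected $N$-fold covering of $U$ on which $d\lambda\ne0$.

1\. By (3.2), $\phi_A$ vanishes over $U$ for $A\in\mathcal O$, and hence for all $A$ by (P2). A partition of unity finishes the proof.

2\. Let $A\in\mathcal O$. Since $d\lambda\ne0$, the polynomial $q$ in (3.2) is locally unique on the covering. As the covering is connected, a single $q$ serves for all points and all eigenvalues. Thus, over $U$, the functional $\phi_A$ is a linear combination of
$$m_i(A):s\mapsto\kappa\operatorname{res}\operatorname{tr}(a^is),\qquad0\le i\le k.$$
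By (P2), $\phi_A\wedge m_0(A)\wedge\dots\wedge m_k(A)=0$ over $U$ for all $A$.

Fix two disjoint sets of $k+1$ points in $U$. Let $V\subset\mathcal A$ be any finite dimensional subspace on which evaluation of the symbol at these $2k+2$ points is surjective.

If the $m_i(A)$ are dependent, then $a$ satisfies a polynomial equation of degree $\le k$ with constant coefficients on $U$. In each of the two sets, two of the matrices $a(z)$ then share an eigenvalue. These are non-trivial algebraic conditions on disjoint sets of variables. Together they define a subset of $V$ of codimension $\ge2$.

Off this subset we have $\phi_A=\sum c_i(A)m_i(A)$, and the $c_i$ are regular functions by Cramer's rule. Hence they are polynomials on $V$, homogeneous of degree $k-i$.

By uniqueness, the $c_i$ are compatible for different $V$ and agree for overlapping sets $U$. Since $Z$ is connected, the formula holds globally. If $\Phi$ is continuous, Cramer's rule shows that the $c_i$ are continuous near $A_0$, and (P2) applies. $\square$

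**Theorem 3.4.** *For every continuous commuting map $\Phi$ of degree $k$ there are continuous homogeneous polynomials $c_i$ of degree $k-i$ such that*
$$\Phi_A(F)=\sum_{i=0}^kc_i(A)\operatorname{Res}(A^iF)\qquad\text{for all }F\in\mathcal A_1 .$$

*Proof.* By Lemmas 3.2 and 3.3 (1.), $\Phi$ vanishes on $\mathcal A_{n+1}$. Take the $c_i$ from Lemma 3.3 (2.). The difference of the two sides is a commuting map which vanishes on $\mathcal A_n$. Now apply Lemma 3.3 (1.) for $j=n-1,\dots,1$. $\square$

## 4. Classification of invariant polynomials

Let $P\in\mathcal I$. For small $t$ we have $1+tB\in G$, so $P(A+tAB)=P(A+tBA)$. Both sides are polynomials in $t$. Comparing the linear terms, and the top terms for each homogeneous component of $P$, we find
$$dP_A([A,B])=0,\qquad P(AB)=P(BA). \tag{4.1}$$

*Proof of Theorem 1.1.* 1. Call $A$ *generic* if $\operatorname{tr}\sigma(A)$ is not constant. This is an open and dense condition, and it implies that the powers of $a=\sigma(A)$ are linearly independent. For $F\in\mathcal A_n$ we have
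$$r_i(A+F)=r_i(A)+i\,\kappa\operatorname{res}\operatorname{tr}\big(a^{i-1}\sigma_{-n}(F)\big). \tag{4.2}$$
So for generic $A$, any finite number of the $r_i$ take arbitrary prescribed values on $A+\mathcal A_n$. Elements of $\mathcal I_0$ are constant on this affine space. This proves the algebraic independence.

Let $P\in\mathcal I$ be homogeneous of degree $d\ge1$. We show by induction on $d$ that $P\in\mathcal I_0[r_1,r_2,\dots]$. By (4.1), $dP$ is a continuous commuting map of degree $d-1$. Theorem 3.4 gives continuous polynomials $c_i$ of degree $d-i$ with
$$dP_A(F)=\sum_{i=1}^dc_i(A)\,(dr_i)_A(F),\qquad F\in\mathcal A_1. \tag{4.3}$$
By (4.2), the $c_i$ are unique. Since $P$, the $r_i$ and $\mathcal A_1$ are invariant under conjugation, so are the $c_i$. By induction they lie in $\mathcal I_0[r_1,r_2,\dots]$.

Put $c_i=0$ for $i>d$. By (4.2) and (4.3), the Hessian of $P$ along $\mathcal A_n$ is
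$$\sum_{i,l}\frac{\partial c_i}{\partial r_l}\,dr_l\otimes dr_i.$$
Its symmetry at generic $A$ gives $\partial c_i/\partial r_l=\partial c_l/\partial r_i$. Hence there is $Q\in\mathcal I_0[r_1,r_2,\dots]$ with $\partial Q/\partial r_i=c_i$ for all $i$. The differential of $P-Q$ vanishes on $\mathcal A_1$, so $P-Q\in\mathcal I_0$.

2\. The polynomials (1.1) clearly lie in $\mathcal I_0$. Conversely, an element of $\mathcal I_0$ is given by a continuous polynomial $p$ on $C^\infty(Z,\operatorname{End}E)$, of degree $\le d$ say. By (4.1), $p(ab)=p(ba)$. We use the classical companion matrix argument.

Let $\theta\in C^\infty(Z)$ be supported in an open set over which $E$ is trivialized. Put $p_\theta(b)=p(\theta b)$ for $b\in C^\infty(Z,M_N(\mathbb C))$. Inserting a second cut-off function which equals $1$ on $\operatorname{supp}\theta$ shows that $p_\theta(bb')=p_\theta(b'b)$.

Let $b^\flat$ be the companion matrix of the characteristic polynomial of $b$. Its entries are universal polynomials in $\operatorname{tr}b,\dots,\operatorname{tr}b^N$. The $b$ for which the first basis vector is everywhere cyclic form a non-empty open set, and each of them is smoothly conjugate to $b^\flat$. By (P2), $p_\theta(b)=p_\theta(b^\flat)$ for all $b$.

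Thus $p(\theta a)$ is a continuous polynomial in the functions $\operatorname{tr}a,\dots,\operatorname{tr}a^N$. By the Schwartz kernel theorem it has the required form.

Every $d$-tuple of points of $Z$ lies in an open set over which $E$ is trivial. By compactness of $Z^d$, there is a finite partition of unity $(\theta_i)$ such that $E$ is trivial near the union of any $d$ of the supports. The polynomial $t\mapsto p(\sum t_i\theta_ia)$ has degree $\le d$. Its value $p(a)$ at $t=(1,\dots,1)$ is therefore a fixed linear combination of its values at points with at most $d$ non-zero coordinates. These values have just been treated. $\square$

**Remark 4.1.** The hypothesis $n>1$ is necessary. On $S^1$, commutators of scalar operators of order zero have order $-2$. Point evaluations of the symbol component of degree $-1$ are then further invariants.

## 5. Application to principal bundles

We use the following theorem of Wodzicki [Wod84]: *every idempotent classical pseudodifferential operator of order zero in a vector bundle over a closed manifold has residue zero.*

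The de Rham theorem holds for $\mathcal B$ [KrMi97, Thm. 34.7]. By Thom's theorem, the rational homology of $\mathcal B$ is spanned by maps from closed oriented manifolds, which may be taken smooth. An identity between characteristic classes may therefore be checked after pull-back to closed manifolds. From now on we assume that $\mathcal B$ is closed.

### 5.1. The Wodzicki–Chern classes

*Proof of Theorem 1.2 (1.).* Let $\mathcal S=\mathrm{CL}^0(M)/\mathrm{CL}^{-n-1}(M)$, on which $\operatorname{Res}$ is a continuous trace. The leading symbol maps $C^\infty(\mathcal B,\mathcal S)$ onto $C^\infty(\mathcal B\times Z)$ with nilpotent kernel. Hence
$$K_0\big(C^\infty(\mathcal B,\mathcal S)\big)=K^0(\mathcal B\times Z).$$
Karoubi's Chern character [Kar87, Ch. I] sends an idempotent matrix $e$ to $[\operatorname{Res}(e(de)^{2k})]$. It defines an additive map
$$\rho:K^0(\mathcal B\times Z)\longrightarrow H^{2k}(\mathcal B;\mathbb C),$$
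which is natural in $\mathcal B$.

The $k$-th Wodzicki–Chern class lies in the image of $\rho$. To see this, embed $E$ in a trivial bundle. Let $g_{il}$ be transition functions of $\mathcal E$ for a finite cover, and choose subordinate functions with $\sum\theta_i^2=1$. Then $e=(\theta_ig_{il}\theta_l)$ is idempotent. Its Grassmann connection is a connection on $\mathcal E$ with $\operatorname{Res}(\Omega^k)=\operatorname{Res}(e(de)^{2k})$.

It remains to prove that $\rho=0$. By the Künneth formula, $K^0(\mathcal B\times Z)\otimes\mathbb Q$ is spanned by products $x\times y$ with $x\in K^i(\mathcal B)$, $y\in K^i(Z)$ and $i\in\{0,1\}$.

*The case $i=0$.* We may assume that $x$ and $y$ are given by smooth functions $v$ and $p$ whose values are orthogonal projections. A suitable spectral projection $\Pi$ of a self-adjoint quantization of $p$ is a classical operator with $\sigma(\Pi)=p$. Using $e=v\otimes\Pi$ and Wodzicki's theorem, we get
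$$\rho(x\times y)=\operatorname{Res}(\Pi)\,[\operatorname{tr}v(dv)^{2k}]=0 .$$

*The case $i=1$.* Here $x$ is the pull-back of the tautological class $x_m\in K^1(U(m))$ for some $m$. Put
$$h=\rho(x_m\times y)\in H^{2k}(U(m);\mathbb C).$$
The multiplication $\mu$ of $U(m)$ satisfies $\mu^*x_m=\mathrm{pr}_1^*x_m+\mathrm{pr}_2^*x_m$. By additivity and naturality, $h$ is primitive. By Hopf's theorem, non-zero primitive classes of $U(m)$ have odd degree. So $h=0$, and thus $\rho(x\times y)=0$. $\square$

### 5.2. General Chern–Weil classes

*Proof of Theorem 1.2 (2.).* The Chern–Weil map is multiplicative. By Theorem 1.1 and part 1, it suffices to consider the polynomials (1.1).

The form $F(z)=\sigma(\Omega)(z)$ is the curvature of a connection on $\mathcal E_z$. Since $Z$ is connected, the periods of
$$\operatorname{tr}F(z_1)^{\mu_1}\wedge\dots\wedge\operatorname{tr}F(z_l)^{\mu_l}$$
do not depend on $z_1,\dots,z_l$. Pairing with $u$ commutes with integration over cycles. Hence the class belonging to (1.1) is
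$$\langle u,1\rangle\prod_i[\operatorname{tr}F(z)^{\mu_i}].$$
By Newton's identities, these classes generate the same algebra as the Chern classes of $\mathcal E_z$. $\square$

### 5.3. The Wodzicki–Chern forms

*Proof of Theorem 1.2 (3.).* Exponentials of $2$-forms span the even exterior algebra. By compactness, there are finitely many $1$-forms $\gamma_l$ on $\mathcal B$ such that the forms $\exp(d\gamma_l)$ span $\Lambda^{\rm ev}T^*\mathcal B$ at every point.

Choose $f_l\in\mathcal P^{-n}$ with disjoint supports and $\kappa N\operatorname{res}f_l=1$. Choose $\theta_l\in\mathcal P^0$ with $\theta_l=\delta_{lm}$ on $\operatorname{supp}f_m$.

Start from any connection, with symbol curvature $F$. Scalar leading symbols are invariant under $G$. By a partition of unity we can therefore add to the connection a $1$-form with leading symbol $t\sum\theta_l\gamma_l$. The new connection $\nabla$ has symbol curvature $F_t=F+t\sum\theta_l\,d\gamma_l$. Put
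$$w_l=\kappa\operatorname{res}\operatorname{tr}(f_l\exp F_t)=u_l\wedge\exp(t\,d\gamma_l).$$
Here $u_l$ is independent of $t$ and has constant term $1$.

If we multiply the component of degree $2i$ of $w_l$ by $t^{-i}$, the result tends uniformly to $\exp(d\gamma_l)$ as $t\to\infty$. For large $t$, the $w_l$ therefore span $\Lambda^{\rm ev}T^*\mathcal B$ everywhere. Fix such a $t$. Every odd form can then be written as $\sum\beta_l\wedge w_l$ with $1$-forms $\beta_l$.

Now add to $\nabla$ a $1$-form $\eta$ of order $-n$ with leading symbol $\sum f_l\beta_l$. The curvature $\Omega_s$ of $\nabla+s\eta$ has leading symbol $F_t$ for all $s$. The transgression formula gives
$$\operatorname{Res}\exp\Omega_1-\operatorname{Res}\exp\Omega_0=d\int_0^1\operatorname{Res}(\eta\wedge\exp\Omega_s)\,ds=d\sum_l\beta_l\wedge w_l .$$
By part 1, the form $\sum_k\omega_k/k!-\operatorname{Res}\exp\Omega_0$ is exact. Hence the $\beta_l$ can be chosen so that $\operatorname{Res}\exp\Omega_1=\sum_k\omega_k/k!$. $\square$
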